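\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dvg}{div}
\DeclareMathOperator*{\osc}{osc}
\renewcommand{\d}{\,\mathrm{d}}

\begin{document}
\allowdisplaybreaks

\title[An elementary proof of the nonlocal Widder-type theorem]{An elementary proof of the Widder-type theorem for nonlocal parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

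\begin{abstract}
Liao and Weidner proved that nonnegative global solutions to nonlocal parabolic equations with bounded measurable coefficients are represented by their initial traces. We give a short, self-contained proof of their theorem in full generality. First, one energy estimate and Gronwall's lemma yield both the sharp upper bound for the fundamental solution and a representation formula between positive times. Second, a simple form of Nash's overlap argument shows that the fundamental solution is continuous. The theorem then follows by compactness. The proof uses no Harnack inequality, no De Giorgi or Moser iteration, and no truncated operators.
\end{abstract}

\maketitle

\section{Introduction}

Consider a uniformly parabolic equation with bounded measurable coefficients,
\[
\partial_t u-\dvg(\mathbf{A}(t,x)\nabla u)=0\quad\text{in }(0,T)\times\R^d .
\]
Aronson \cite{Aro68,Aro71}, extending a theorem of Widder \cite{Wid44} on the heat equation, described all of its nonnegative solutions. Each of them is the integral of the fundamental solution against a unique Radon measure, and each measure of suitable growth produces a solution. A nonlocal version of this result is due to Liao and Weidner \cite{LiWe25}. Their proof draws on a large part of the nonlocal De Giorgi--Nash--Moser theory. The purpose of this article is to derive their theorem directly from the $L^2$ theory of the equation.

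\subsection{Nonlocal equations with measurable kernels}

Let $d\ge1$, $s\in(0,1)$, $0<T<\infty$ and $0<\lambda\le\Lambda$. We study
\begin{equation}\label{eq:PDE}
\partial_t u-\mathcal{L}_t u=0,\qquad
-\mathcal{L}_t u(x)=\mathrm{p.v.}\int_{\R^d}(u(x)-u(y))K(t;x,y)\d y ,
\end{equation}
in $(0,T)\times\R^d$. We call a measurable kernel $K$ \emph{admissible} if
\begin{equation}\label{eq:up-bd}
0\le K(t;x,y)=K(t;y,x)\le\frac{\Lambda}{|x-y|^{d+2s}}
\end{equation}
for all $t,x,y$, and if
\begin{equation}\label{eq:coercive}
\iint_{B\times B}|v(x)-v(y)|^2K(t;x,y)\d y\d x\ge\lambda\,[v]^2_{H^s(B)}
\end{equation}
for all $t$, all balls $B$ and all $v\in H^s(B)$. No pointwise lower bound is required. Growth at infinity is measured by the weight
\[
w(x):=(1+|x|)^{-d-2s}.
\]

\subsection{The nonlocal Widder-type theorem}

We will show that the solution operator of \eqref{eq:PDE} for initial data in $L^2(\R^d)$ has a continuous kernel $p_t(x,y)\ge0$, the \emph{fundamental solution}, and we will prove the following result, which is \cite[Theorem 1.1]{LiWe25}. Solutions are understood as in Definition~\ref{def:sol}.

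\begin{theorem}[Widder-type theorem]\label{thm:widder}
Let $K$ be admissible.
\begin{itemize}
\item[(i)] Suppose that $u\ge0$ is a global weak solution to \eqref{eq:PDE} in $(\eps,T)\times\R^d$ for every $\eps\in(0,T)$. Then there is exactly one Radon measure $\mu$ such that
\begin{equation}\label{eq:trace}
\lim_{t\searrow0}\int_{\R^d}\psi(x)u(t,x)\d x=\int_{\R^d}\psi\d\mu\qquad\forall\,\psi\in C_c(\R^d).
\end{equation}
This measure is nonnegative, it satisfies
\begin{equation}\label{eq:growth}
\int_{\R^d}w\d|\mu|<\infty,
\end{equation}
and
\begin{equation}\label{eq:rep}
u(t,x)=\int_{\R^d}p_t(x,y)\d\mu(y).
\end{equation}
\item[(ii)] Conversely, let $\mu$ be a signed Radon measure with \eqref{eq:growth}. Then the function \eqref{eq:rep} is a global weak solution to \eqref{eq:PDE} in $(\eps,T)\times\R^d$ for every $\eps\in(0,T)$, and it satisfies \eqref{eq:trace}.
\end{itemize}
\end{theorem}

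\begin{remark}
In particular, for every $y\in\R^d$ the function $(t,x)\mapsto p_t(x,y)$ is the only nonnegative solution with initial trace $\delta_{\{y\}}$. It therefore coincides with the fundamental solution of \cite{LiWe25}.
\end{remark}

We recall how results of this type have been obtained so far.
\begin{itemize}
\item The fractional heat equation was treated in \cite{BPSV14,BSV17}, and more general translation invariant operators in \cite{GQSV25}. These works apply the operator pointwise to smooth functions, which is not possible in general under \eqref{eq:up-bd} and \eqref{eq:coercive}.
\item The proof in \cite{LiWe25} is the only one we know for measurable kernels. It obtains the initial trace from the improved weak Harnack inequality and the energy decay estimates of \cite{LiWe24}. Uniqueness is proved by a duality argument, which relies on further estimates from \cite{LiWe24} and on H\"older regularity. Continuity up to the initial time and the sharp upper bound for $p_t$ are needed as well.
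\item That upper bound is a substantial result in itself. For time-independent kernels we refer to \cite{ChKu03,BGK09}. In the present setting it comes from \cite{KaWe23}, where the kernel is truncated, Aronson's weighted estimate is combined with De Giorgi's iteration, and the long jumps are restored by Meyer's decomposition. The recent alternative approach in \cite{AuNi26} combines Meyer's decomposition with Davies' method.
\end{itemize}
None of these results is used here. Besides standard measure theory and functional analysis, we take for granted only Lions' $L^2$ theory and the Sobolev inequality, as stated in Section~\ref{sec:prelim}.

\subsection{Strategy of the proof}

For a solution $v$ of any sign, let $N(t,\cdot)=w*|v(t)|$. Testing the equation once, we obtain
\begin{equation}\label{eq:intro-local}
\|v(t)\|_{L^2(B_1(z))}\le c\,\|v(a)\|_{L^2(B_2(z))}+c\int_a^tN(\sigma,z)\d\sigma .
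\end{equation}
Our main observation is that this estimate closes when it is convolved with $w$ in the center $z$. The left-hand side then dominates $N(t,z)$, while the last term keeps its form because $w*w\le c\,w$. Hence Gronwall's lemma bounds $N$. We use this bound twice.
\begin{itemize}
\item For data concentrated in a unit ball, it gives the decay $|x-y|^{-d-2s}$ of the fundamental solution.
\item For data vanishing in a large ball, it shows that every solution is represented by its values at any earlier positive time. For $v\equiv1$ this is the conservation of mass.
\end{itemize}
If $u\ge0$, these facts imply at once that the measures $w\,u(\tau)\d x$ are bounded and tight. We then let $\tau\searrow0$ along a sequence and arrive at \eqref{eq:rep}. Since \eqref{eq:trace} follows from \eqref{eq:rep}, neither the initial trace nor uniqueness requires a separate argument.

Several ingredients are borrowed. Estimate \eqref{eq:intro-local} is a weaker, $L^2$ version of the local boundedness estimates with time-integrated tails in \cite{KaWe24,LiWe24}; it is weak enough that the familiar device of raising the cutoff function to a high power replaces iteration. The inequality $w*w\le c\,w$ also plays a role in \cite{LiWe24,LiWe25}. Passing from $L^2$ bounds to pointwise bounds by halving the time interval goes back to \cite{Nas58,Aro68}, and starting from positive times is the classical scheme of \cite{Wid44,Aro68}. The idea of deducing continuity from an overlap estimate, proved with a logarithmic test function, is due to Nash \cite{Nas58}; see \cite{FeKa13} for nonlocal logarithmic estimates.

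\subsection{Outline}
Section~\ref{sec:prelim} fixes the solution concept and recalls the $L^2$ theory. Section~\ref{sec:energy} contains \eqref{eq:intro-local} and the Gronwall argument. The fundamental solution is constructed in Section~\ref{sec:fund-sol}, and Theorem~\ref{thm:widder} is proved in Section~\ref{sec:widder}.

\section{Preliminaries}\label{sec:prelim}

Constants $c$ depend only on the data $\{d,s,\lambda,\Lambda\}$, unless further dependence is indicated. We write $B_R=B_R(0)$, $\|\cdot\|_q$ for the norm of $L^q(\R^d)$, and $\langle\cdot,\cdot\rangle$ for the $L^2$ pairing. Integrals and function spaces without a domain refer to $\R^d$, and $L^1(w)$ is the $L^1$ space of the measure $w\d x$. We set
\begin{align*}
[v]^2_{H^s(B)}&:=\iint_{B\times B}\frac{|v(x)-v(y)|^2}{|x-y|^{d+2s}}\d y\d x,\qquad [v]:=[v]_{H^s(\R^d)},\\
\cE^{(t)}(u,v)&:=\iint(u(x)-u(y))(v(x)-v(y))K(t;x,y)\d y\d x .
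\end{align*}
By \eqref{eq:up-bd} and \eqref{eq:coercive}, we have $\lambda[f]^2\le\cE^{(t)}(f,f)\le\Lambda[f]^2$ for $f\in H^s$. We extend $K$ by $\lambda|x-y|^{-d-2s}$ for $t\notin(0,T)$, so that from now on admissible kernels are defined for all $t\in\R$.

The weight satisfies
\begin{equation}\label{eq:w}
w(x)w(y)\le w(x+y),\qquad w*w\le c\,w .
\end{equation}
The second inequality holds because $w\in L^1$ and one of $|y|$, $|x-y|$ is at least $|x|/2$, whence $w(x-y)w(y)\le c\,w(x)(w(x-y)+w(y))$. We will also use the Sobolev inequality in the form
\begin{equation}\label{eq:sobolev}
\int|f|^{2+\frac{4s}{d}}\d x\le c\,[f]^2\,\|f\|_2^{\frac{4s}{d}}\qquad\forall\,f\in H^s .
\end{equation}
It is valid for all $d$ and $s$: combine the embedding $\dot H^{\sigma}\subset L^{2d/(d-2\sigma)}$ for $\sigma=\frac{ds}{d+2s}<\frac d2$ (see \cite[Chapter 1]{BCD11}) with interpolation between $L^2$ and $\dot H^s$.

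\subsection{Weak solutions}
We use the solution concept of \cite{LiWe25}, including its normalization of $\cE^{(t)}$. (A factor $\frac12$ in front of $\cE^{(t)}$ would only change $\lambda$ and $\Lambda$.)

\begin{definition}[global solution]\label{def:sol}
Let $I=(a,b)$ be bounded. A function
\[
u\in L^\infty(I;L^2_{\loc})\cap L^2(I;H^s_{\loc})\cap L^1(I;L^1(w))
\]
is a global weak solution to \eqref{eq:PDE} in $I\times\R^d$, or briefly a \emph{solution in $I$}, if
\[
-\int_I\int u\,\partial_t\phi\d x\d t+\int_I\cE^{(t)}(u(t),\phi(t))\d t=0
\]
for all $\phi\in H^1(I;L^2)\cap L^2(I;H^s)$ with compact support in $I\times\R^d$.
\end{definition}

If $\phi\in H^s$ vanishes outside $B_R$, then splitting the integral into $B_{2R}\times B_{2R}$ and its complement gives
\begin{equation}\label{eq:form-bd}
|\cE^{(t)}(u,\phi)|\le c(R)\big(\|u\|_{H^s(B_{2R})}\|\phi\|_{H^s}+\|u\|_{L^1(w)}\|\phi\|_2\big).
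\end{equation}
We recall the classical energy identity (see \cite{Str66}, or \cite[Theorem 2.1]{AuBa24} for this formulation): if $f\in L^2(I;H^s)$ and $\partial_tf\in L^2(I;H^{-s})+L^1(I;L^2)$, then $f\in C(\bar I;L^2)$, and $\|f\|_2^2$ is absolutely continuous with derivative $2\langle\partial_tf,f\rangle$. By \eqref{eq:form-bd}, this applies to $f=\eta u$ whenever $u$ is a solution and $\eta(t,x)$ is Lipschitz and vanishes for large $|x|$. Thus
\begin{equation}\label{eq:energy}
\frac12\frac{\mathrm{d}}{\mathrm{d}t}\|\eta u\|_2^2+\cE^{(t)}(u,\eta^2u)=\int u^2\eta\,\partial_t\eta\d x .
\end{equation}
In particular, $u$ has a representative in $C(\bar I;L^2_{\loc})$, which we always use. The second term will be handled by the well-known algebraic identity
\begin{equation}\label{eq:algebra}
(u_1-u_2)(\eta_1^2u_1-\eta_2^2u_2)=(\eta_1u_1-\eta_2u_2)^2-u_1u_2(\eta_1-\eta_2)^2 .
\end{equation}

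\subsection{Square integrable data}
By Lions' theorem \cite{Lio61}, for $\tau\in\R$ and $f\in L^2$ there is a unique $v\in C([\tau,\infty);L^2)\cap L^2_{\loc}([\tau,\infty);H^s)$ with $v(\tau)=f$ and $\partial_tv=-\cE^{(t)}(v,\cdot)$ in $H^{-s}$. It is a solution in every $(\tau,b)$, and we write $P_{\tau,t}f:=v(t)$. These operators are contractions on $L^2$, and $P_{\tau,t}=P_{\sigma,t}P_{\tau,\sigma}$ for $\tau\le\sigma\le t$. Mollification in time gives the usual chain rule
\begin{equation}\label{eq:chain}
\frac{\mathrm{d}}{\mathrm{d}t}\int\eta^2F(v)\d x=-\cE^{(t)}(v,\eta^2F'(v))
\end{equation}
if $F'$ is Lipschitz and $\eta=\eta(x)$ is Lipschitz with compact support. The choice $\eta\equiv1$ is allowed if $F(0)=F'(0)=0$.

The class of admissible kernels, with $\lambda$ and $\Lambda$ fixed, has two symmetries.
\begin{itemize}
\item \emph{Scaling.} If $v$ is a solution, then $v(\tau+r^{2s}t,z+rx)$ is a solution for the admissible kernel $r^{d+2s}K(\tau+r^{2s}t;z+rx,z+ry)$.
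\item \emph{Time reversal.} Let $\hat P$ be associated with $K(-t;x,y)$. As $\cE^{(t)}$ is symmetric, $\langle P_{\tau,\sigma}f,\hat P_{-t,-\sigma}g\rangle$ is constant in $\sigma\in[\tau,t]$, so $P^*_{\tau,t}=\hat P_{-t,-\tau}$. Hence all our estimates for $P_{\tau,t}$ hold for its adjoint, and $\tau\mapsto P^*_{\tau,t}g$ is continuous in $L^2$.
\end{itemize}
Taking $\eta\equiv1$ and $F(v)=(v-k)_+^2$ with $k\ge0$ in \eqref{eq:chain}, we see that $f\le k$ implies $P_{\tau,t}f\le k$. Therefore $P_{\tau,t}$ preserves nonnegativity, and
\begin{equation}\label{eq:contraction}
\|P_{\tau,t}f\|_\infty\le\|f\|_\infty,\qquad\|P_{\tau,t}f\|_1\le\|f\|_1 .
\end{equation}
Here the second bound follows from the first one for the adjoint.

\section{Energy estimates}\label{sec:energy}

Given a solution $v$ in $(a,b)$, of any sign, we set
\[
N(t,z):=\int|v(t,x)|\,w(z-x)\d x .
\]
By \eqref{eq:w} and Fubini's theorem, $N(\cdot,z)\in L^1(a,b)$ for every $z$, and
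\begin{equation}\label{eq:N}
N(t,z)\le c\int w(z-y)\|v(t)\|_{L^1(B_1(y))}\d y,\qquad w*N(t,\cdot)\le c\,N(t,\cdot).
\end{equation}

\begin{lemma}[local estimate]\label{lem:local}
Let $K$ be admissible, let $v$ be a solution in $(a,b)$, and let $z\in\R^d$. Then, for all $t\in[a,b]$,
\begin{equation}\label{eq:local-1}
\|v(t)\|_{L^2(B_1(z))}\le c\,\|v(a)\|_{L^2(B_2(z))}+c\int_a^tN(\sigma,z)\d\sigma .
\end{equation}
Moreover, for $R\ge1$ and $\eps\in(0,b-a)$,
\begin{equation}\label{eq:local-2}
\sup_{t\in[a+\eps,b]}\|v(t)\|_{L^2(B_R(z))}+\bigg(\int_{a+\eps}^b[v(t)]^2_{H^s(B_R(z))}\d t\bigg)^{\frac12}\le c(R,\eps)\int_a^bN(\sigma,z)\d\sigma .
\end{equation}
\end{lemma}

\begin{proof}
We may assume $z=0$ and write $N=N(t,0)$. Let $\zeta:[a,b]\to[0,1]$ be Lipschitz. In this proof, constants may depend on $R$ and $\|\zeta'\|_\infty$. Put
\[
\theta=\frac{4s}{d+4s},\qquad m=\frac{d+2}{\theta},\qquad \xi(t,x)=\zeta(t)\min\{1,(R+1-|x|)_+\},
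\]
and let $\eta=\xi^m$, $f=\eta v$. By \eqref{eq:energy} and \eqref{eq:algebra}, for a.e.\ $t$,
\begin{equation}\label{eq:cacc}
\frac12\frac{\mathrm{d}}{\mathrm{d}t}\|f\|_2^2+\lambda[f]^2\le c\,\mathbf{I}+\mathbf{II},
\end{equation}
where, suppressing $t$,
\[
\mathbf{I}:=\int\xi^{2m-2}v^2\d x,\qquad
\mathbf{II}:=\iint|v(x)||v(y)|(\eta(x)-\eta(y))^2K(t;x,y)\d y\d x .
\]

In $\mathbf{II}$ it suffices, by symmetry, to consider pairs with $\xi(y)<\xi(x)$. For these, $x\in B_{R+1}$. If $|x-y|\le\frac12\xi(x)$, then $\xi(x)\le2\xi(y)$ because $\xi$ is $1$-Lipschitz in space, and so
\[
(\eta(x)-\eta(y))^2K(t;x,y)\le c\,\xi(x)^{m-1}\xi(y)^{m-1}|x-y|^{2-d-2s}\chi_{B_1}(x-y).
\]
If $|x-y|>\frac12\xi(x)$, then $1+|y|\le R+2+|x-y|\le c\,|x-y|/\xi(x)$. Since $m\ge d+2s$, we get
\[
(\eta(x)-\eta(y))^2K(t;x,y)\le c\,\eta(x)^2\xi(x)^{-d-2s}w(y)\le c\,\eta(x)w(y).
\]
As $|x|^{2-d-2s}$ is integrable on $B_1$, Young's convolution inequality yields
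\[
\mathbf{II}\le c\,\mathbf{I}+c\,N\|f\|_1\le c\,\mathbf{I}+c\,N\|f\|_2 .
\]

To estimate $\mathbf{I}$, note that $\xi^{2m-2}\le\eta^{2-\theta}$ because $m\theta\ge2$. The choice of $\theta$ means that $\frac{2-\theta}{1-\theta}=2+\frac{4s}d$ and $\frac{4s}{d}(1-\theta)=\theta$. Hence H\"older's inequality and \eqref{eq:sobolev} give
\[
\mathbf{I}\le\int_{B_{R+1}}|v|^\theta|f|^{2-\theta}\d x
\le c\,N^\theta\bigg(\int|f|^{2+\frac{4s}d}\d x\bigg)^{1-\theta}
\le c\,\big(N\|f\|_2\big)^\theta\,[f]^{2(1-\theta)} .
\]
We insert both bounds in \eqref{eq:cacc} and absorb $[f]^2$ by Young's inequality. This leads to
\[
\frac{\mathrm{d}}{\mathrm{d}t}\|f\|_2^2+\lambda[f]^2\le c\,N\|f\|_2 .
\]
Integrating in time and absorbing $\sup\|f\|_2$, we obtain for every $t\in[a,b]$
\[
\sup_{[a,t]}\|f\|_2^2+\int_a^t[f]^2\d\sigma\le c\,\|f(a)\|_2^2+c\bigg(\int_a^tN\d\sigma\bigg)^2 .
\]
For \eqref{eq:local-1} take $R=1$ and $\zeta\equiv1$. For \eqref{eq:local-2} take $\zeta(t)=\min\{1,(t-a)/\eps\}$.
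\end{proof}

Averaging \eqref{eq:local-1} over the center of the ball produces a global estimate.

\begin{lemma}[weighted estimate]\label{lem:weighted}
Let $K$ be admissible and let $v$ be a solution in $(a,b)$. Let $h$ be a measurable function such that
\[
\min\Big\{\|v(a)\|_{L^2(B_2(y))},\ \sup_{t\in[a,b]}\|v(t)\|_{L^1(B_1(y))}\Big\}\le h(y)\qquad\forall\,y\in\R^d .
\]
Then $N(t,z)\le c\,e^{c(t-a)}(w*h)(z)$ for all $t\in[a,b]$ and $z\in\R^d$.
\end{lemma}

\begin{proof}
For every $y$ and $t$ we have
\[
\|v(t)\|_{L^1(B_1(y))}\le c\,h(y)+c\int_a^tN(\sigma,y)\d\sigma .
\]
This follows from \eqref{eq:local-1} if the minimum is attained by the first entry, and it is trivial otherwise. We multiply by $w(z-y)$, integrate in $y$, and use both parts of \eqref{eq:N} to find
\[
N(t,z)\le c\,(w*h)(z)+c\int_a^tN(\sigma,z)\d\sigma .
\]
Since $N(\cdot,z)\in L^1(a,b)$, Gronwall's lemma applies for each fixed $z$.
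\end{proof}

\section{The fundamental solution}\label{sec:fund-sol}

\subsection{Existence and upper bound}
Our first application of Lemma~\ref{lem:weighted} gives the kernel of $P_{\tau,t}$ together with the upper bound of \cite{KaWe23,LiWe25}.

\begin{proposition}\label{prop:upper}
Let $K$ be admissible and $\tau<t$. Then $P_{\tau,t}f(x)=\int p_{\tau,t}(x,y)f(y)\d y$ for all $f\in L^2$, with a measurable kernel satisfying
\begin{equation}\label{eq:upper}
0\le p_{\tau,t}(x,y)\le\frac{c\,(t-\tau)}{\big((t-\tau)^{1/2s}+|x-y|\big)^{d+2s}} .
\end{equation}
\end{proposition}

\begin{proof}
By scaling, let $\tau=0$ and $t=1$. Let $f,g\in L^2$ vanish outside $B_1(y_o)$ and $B_1(x_o)$, respectively. By \eqref{eq:contraction}, Lemma~\ref{lem:weighted} applies to $v(\sigma)=P_{0,\sigma}f$ with $h=\|f\|_1\chi_{B_3(y_o)}$. It gives $N(\sigma,z)\le c\,\|f\|_1w(z-y_o)$ for $\sigma\in[0,1]$. Thus, by \eqref{eq:local-2} and by time reversal,
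\[
\|P_{0,\frac12}f\|_{L^2(B_1(z))}\le c\,\|f\|_1w(z-y_o),\qquad
\|P^*_{\frac12,1}g\|_{L^2(B_1(z))}\le c\,\|g\|_1w(z-x_o).
\]
The Cauchy--Schwarz inequality on each ball and \eqref{eq:w} now imply
\[
|\langle P_{0,1}f,g\rangle|\le\frac1{|B_1|}\int\!\int_{B_1(z)}|P_{0,\frac12}f|\,|P^*_{\frac12,1}g|\d x\d z\le c\,w(x_o-y_o)\|f\|_1\|g\|_1 .
\]
A bounded bilinear form on $L^1\times L^1$ has an $L^\infty$ kernel with the same bound (the Dunford--Pettis theorem). Covering $\R^d$ by countably many unit balls, we obtain a kernel with $|p_{0,1}(x,y)|\le c\,w(x-y)$. Since $w\in L^1$, it represents $P_{0,1}$ on all of $L^2$. It is nonnegative because $P_{0,1}$ preserves nonnegativity.
\end{proof}

We record two consequences of \eqref{eq:upper}. For $R>0$,
\begin{align}
\int_{\R^d\setminus B_R(y)}p_{\tau,t}(x,y)\d x&\le c\,(t-\tau)R^{-2s},\label{eq:tail}\\
\int p_{\tau,t}(x,y)w(x)\d x&\le c\,(1+t-\tau)\,w(y).\label{eq:pw}
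\end{align}
For \eqref{eq:pw}, use $w(x)\le c\,w(y)$ where $|x-y|\le1$. Elsewhere use $p_{\tau,t}(x,y)\le c\,(t-\tau)w(x-y)$ and \eqref{eq:w}.

\subsection{Representation between positive times}
The second application of Lemma~\ref{lem:weighted} concerns arbitrary solutions.

\begin{proposition}\label{prop:rep}
Let $K$ be admissible, let $u$ be a solution in $(a,b)$ of any sign, and let $a<\tau<t\le b$. Then $u(\tau)\in L^1(w)$ and
\begin{equation}\label{eq:rep-tau}
u(t,x)=\int p_{\tau,t}(x,y)u(\tau,y)\d y\qquad\text{for a.e. }x .
\end{equation}
\end{proposition}

\begin{proof}
Let $H(y):=\|u(\tau)\|_{L^2(B_2(y))}$. By \eqref{eq:local-2} and \eqref{eq:N},
\[
\|u(\tau)\|_{L^1(w)}\le c\int Hw\d y\le C\int_a^b\|u(\sigma)\|_{L^1(w)}\d\sigma<\infty ,
\]
where $C$ also depends on $\tau-a$. Put $f_n=\chi_{B_n}u(\tau)\in L^2$. The solution $v(\sigma)=u(\sigma)-P_{\tau,\sigma}f_n$ in $(\tau,b)$ has the initial value $u(\tau)\chi_{\R^d\setminus B_n}$. Hence Lemma~\ref{lem:weighted}, with $h=H\chi_{\{|y|>n-2\}}$ and $z=0$, yields
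\[
\|u(t)-P_{\tau,t}f_n\|_{L^1(w)}\le c\,e^{c(t-\tau)}\int_{\{|y|>n-2\}}Hw\d y\to0\qquad\text{as }n\to\infty .
\]
By \eqref{eq:pw}, $P_{\tau,t}f_n$ also converges in $L^1(w)$ to the right-hand side of \eqref{eq:rep-tau}.
\end{proof}

The constant $1$ is a solution for every admissible kernel. Applying \eqref{eq:rep-tau} to it, with the time-reversed kernel, we get the conservation of mass
\begin{equation}\label{eq:mass}
\int p_{\tau,t}(x,y)\d x=1\qquad\text{for a.e. }y .
\end{equation}

\subsection{Continuity of the fundamental solution}
So far the kernel is only defined almost everywhere. In order to integrate it against measures we need continuity, but no particular modulus. By a \emph{density in a ball $B$} we mean a nonnegative $g\in L^2$ which vanishes outside $B$ and has integral $1$.

\begin{lemma}[overlap]\label{lem:overlap}
Let $K$ be admissible. There is $\gamma\in(0,1)$, depending only on the data, such that for all $r>0$ and all densities $g_1,g_2$ in $B_r$,
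\[
\|P_{0,r^{2s}}(g_1-g_2)\|_1\le2(1-\gamma).
\]
\end{lemma}

\begin{proof}
By scaling, let $r=1$. Set $v_i(t)=P_{0,t}g_i$ and consider $t\in[\frac12,1]$. By \eqref{eq:upper}, \eqref{eq:tail} and \eqref{eq:mass}, there are $M\ge1$ and a ball $B=B_R$, depending only on the data, such that $0\le v_i(t)\le M$ and $\int_Bv_i(t)\d x\ge\frac12$. With $\kappa:=\frac1{2(|B|+M)}$ and $G_i(t):=B\cap\{v_i(t)\ge\kappa\}$, it follows that $\frac12\le\kappa|B|+M|G_i(t)|$, that is,
\[
|G_i(t)|\ge\kappa .
\]

For $\eps\in(0,\frac\kappa2)$ let $U=v_1+\eps$ and $Z(t):=B\cap\{v_1(t)<\eps\}$. We apply \eqref{eq:chain} with $F(v)=\log(v+\eps)$ for $v\ge0$ and $\eta(x)=\min\{1,(R+1-|x|)_+\}$. By \eqref{eq:algebra}, with $U$ and $\eta/U$ in place of $u$ and $\eta$,
\begin{align*}
\frac{\mathrm{d}}{\mathrm{d}t}\int\eta^2\log U\d x=-\cE^{(t)}\Big(U,\frac{\eta^2}U\Big)
&\ge\iint_{B\times B}\frac{(U(x)-U(y))^2}{U(x)U(y)}K(t;x,y)\d y\d x-\Lambda[\eta]^2\\
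&\ge\lambda[\log U]^2_{H^s(B)}-c .
\end{align*}
The last step uses $(\alpha-\beta)^2\ge\alpha\beta\log^2(\alpha/\beta)$ for $\alpha,\beta>0$, and \eqref{eq:coercive}. Now $U\ge\kappa$ on $G_1(t)$ and $U\le2\eps$ on $Z(t)$, so
\[
[\log U(t)]^2_{H^s(B)}\ge(2R)^{-d-2s}\,\kappa\,|Z(t)|\log^2\frac{\kappa}{2\eps}.
\]
We integrate over $[\frac12,1]$ and use $\eps\le U\le M+1$ to obtain
\[
\int_{1/2}^1|Z(t)|\d t\le\frac{c\,\log(1/\eps)}{\log^2(\kappa/(2\eps))} .
\]
Fix $\eps$, depending only on the data, so that the right-hand side is less than $\frac\kappa4$. Then $|Z(t_o)|\le\frac\kappa2$ for some $t_o\in[\frac12,1]$. Both $v_1(t_o)$ and $v_2(t_o)$ are at least $\eps$ on $G_2(t_o)\setminus Z(t_o)$, which has measure at least $\frac\kappa2$. Therefore
\[
\|v_1(t_o)-v_2(t_o)\|_1=2-2\int\min\{v_1(t_o),v_2(t_o)\}\d x\le2-\eps\kappa .
\]
By \eqref{eq:contraction}, this bound persists at time $1$.
\end{proof}

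For $r>0$ we define
\[
\omega(r):=\sup\|P_{0,1}(g_1-g_2)\|_1 ,
\]
where the supremum runs over all admissible kernels and all densities $g_1,g_2$ in $B_r$. The function $\omega$ is nondecreasing and bounded by $2$. The essential oscillation of a bounded function $\vp$ over a ball is the supremum of $\langle\vp,g_1-g_2\rangle$ over densities in that ball. Hence, by scaling,
\begin{equation}\label{eq:osc}
\osc_{B_r(z)}P^*_{\tau,t}f\le\omega\big(r(t-\tau)^{-1/2s}\big)\|f\|_\infty\qquad\forall\,f\in L^2\cap L^\infty .
\end{equation}

\begin{proposition}\label{prop:cont}
We have $\omega(0+)=0$. Moreover, if $K$ is admissible and $\tau\in\R$, the kernels can be chosen such that $p_{\tau,t}(x,y)$ is continuous in $(t,x,y)\in(\tau,\infty)\times\R^d\times\R^d$.
\end{proposition}

\begin{proof}
Let $\sigma:=r^{2s}\le\frac12$ and $A\ge2$. Given densities $g_1,g_2$ in $B_r$, put $q=P_{0,\sigma}(g_1-g_2)$. By \eqref{eq:mass}, Lemma~\ref{lem:overlap} and \eqref{eq:tail},
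\[
\int q\d x=0,\qquad\|q\|_1\le2(1-\gamma),\qquad\int_{\R^d\setminus B_{Ar}}|q|\d x\le c\,A^{-2s}.
\]
Let $f\in L^2$ with $|f|\le1$, let $\vp=P^*_{\sigma,1}f$, and let $k$ be the mean of the essential supremum and infimum of $\vp$ over $B_{Ar}$. Since $|\vp|\le1$, we have
\[
\langle P_{0,1}(g_1-g_2),f\rangle=\int q\,(\vp-k)\d x\le(1-\gamma)\osc_{B_{Ar}}\vp+c\,A^{-2s}.
\]
In view of \eqref{eq:osc}, this shows
\[
\omega(r)\le(1-\gamma)\,\omega(2^{1/2s}Ar)+c\,A^{-2s}.
\]
Letting $r\searrow0$ gives $\gamma\,\omega(0+)\le c\,A^{-2s}$. As $A$ is arbitrary, $\omega(0+)=0$.

Next, let $g^r_y:=\chi_{B_r(y)}/|B_r|$. The averages $\langle P_{\tau,t}g^r_y,g^r_x\rangle$ of the kernel are continuous in $(t,x,y)$. For $\rho\le r$ and $t'=\frac{\tau+t}2$, the bound \eqref{eq:upper} for $p_{t',t}$ gives
\[
\|P_{\tau,t}(g^r_y-g^\rho_y)\|_\infty\le\frac{c\,\|P_{\tau,t'}(g^r_y-g^\rho_y)\|_1}{(t-\tau)^{d/2s}}\le\frac{c\,\omega\big(c\,r(t-\tau)^{-1/2s}\big)}{(t-\tau)^{d/2s}},
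\]
and the same holds for $P^*_{\tau,t}(g^r_x-g^\rho_x)$. So the averages converge as $r\searrow0$, uniformly on $\{t\ge\tau+\eps\}$ for each $\eps>0$. By Lebesgue's differentiation theorem, their limit is a version of $p_{\tau,t}$ for every $t>\tau$.
\end{proof}

From now on we use the continuous kernels and set $p_t:=p_{0,t}$. Then \eqref{eq:upper}--\eqref{eq:pw} hold everywhere, and so does \eqref{eq:mass}, by dominated convergence.

\section{Proof of the Widder-type theorem}\label{sec:widder}

Given $\psi\in C_c(\R^d)$ and $0\le\tau<t\le T$, we denote the continuous representative of $P^*_{\tau,t}\psi$ by
\[
\psi_{\tau,t}(y):=\int p_{\tau,t}(x,y)\psi(x)\d x .
\]
Since $\psi/w$ is bounded, \eqref{eq:pw} implies
\begin{equation}\label{eq:psi}
|\psi_{\tau,t}|\le c(\psi,T)\,w .
\end{equation}

\subsection{Solutions with given initial data}

\begin{proof}[Proof of Theorem~\ref{thm:widder}(ii)]
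Fix $\eps\in(0,\frac T2)$ and allow constants to depend on $\eps$ and $T$. For $t\in[\eps,T]$ we have $p_t(x,y)\le c\,w(x-y)$. By \eqref{eq:w} and \eqref{eq:growth}, the function $w*|\mu|$ is locally bounded and belongs to $L^1(w)$. In particular, \eqref{eq:rep} defines $u$ at every point.

With $g^r_y$ as above, the functions $f_n:=\int_{B_n}g^{1/n}_y\d\mu(y)$ are bounded and compactly supported. They give rise to the solutions
\[
u_n(t,x):=P_{0,t}f_n(x)=\int_{B_n}\big\langle p_t(x,\cdot),g^{1/n}_y\big\rangle\d\mu(y).
\]
For $t\in[\eps,T]$, the integrand is bounded by $c\,w(x-y)$, and it tends to $p_t(x,y)$ by continuity. Thus $|u_n|\le c\,w*|\mu|$ and $u_n\to u$ pointwise, so $u_n\to u$ in $L^1((\eps,T);L^1(w))$. Applying \eqref{eq:local-2} to $u_n-u_k$, we see that the convergence also holds in $C([2\eps,T];L^2(B_R))$ and in $L^2((2\eps,T);H^s(B_R))$ for every $R$. By \eqref{eq:form-bd} we can pass to the limit in the weak formulation. Hence $u$ is a solution in $(2\eps,T)$.

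Finally, let $\psi\in C_c(\R^d)$. By \eqref{eq:mass} and \eqref{eq:tail}, for every $y$,
\[
\psi_{0,t}(y)-\psi(y)=\int p_t(x,y)(\psi(x)-\psi(y))\d x\to0\qquad\text{as }t\searrow0 .
\]
By \eqref{eq:psi}, Fubini's theorem and dominated convergence give $\int\psi\,u(t)\d x=\int\psi_{0,t}\d\mu\to\int\psi\d\mu$, which is \eqref{eq:trace}.
\end{proof}

\subsection{Representation of nonnegative solutions}

\begin{proof}[Proof of Theorem~\ref{thm:widder}(i)]
Let $t_o=\frac T2$. By Proposition~\ref{prop:rep}, $u(t_o)\in L^1(w)$, and \eqref{eq:rep-tau} holds whenever $0<\tau<t\le T$. By \eqref{eq:tail} and \eqref{eq:mass}, there is $R>0$ such that $\int_{B_R(y)}p_{\tau,t_o}(x,y)\d x\ge\frac12$ for all $y\in\R^d$ and $\tau\in(0,t_o)$. Since $u\ge0$, we deduce from \eqref{eq:rep-tau} and \eqref{eq:w} that for every $\rho\ge0$,
\begin{align*}
\int_{\{|x|\ge\rho-R\}}u(t_o,x)w(x)\d x
&\ge\int_{\{|y|\ge\rho\}}u(\tau,y)\int_{B_R(y)}p_{\tau,t_o}(x,y)w(x)\d x\d y\\
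&\ge\frac1{2(1+R)^{d+2s}}\int_{\{|y|\ge\rho\}}u(\tau,y)w(y)\d y .
\end{align*}
Therefore the measures $\nu_\tau:=w\,u(\tau)\d y$, $\tau\in(0,t_o)$, are uniformly bounded and tight. By Prokhorov's theorem, there are $\tau_n\searrow0$ and a finite measure $\nu\ge0$ such that $\nu_{\tau_n}\to\nu$ against bounded continuous functions. The Radon measure $\mu:=w^{-1}\nu$ is nonnegative and satisfies \eqref{eq:growth}.

Fix $t\in(0,T]$ and $\psi\in C_c(\R^d)$. The functions $\psi_{\tau,t}$, $0\le\tau\le\frac t2$, are equicontinuous by \eqref{eq:osc} and Proposition~\ref{prop:cont}, and they depend continuously on $\tau$ in $L^2$. Hence $\psi_{\tau_n,t}/w\to\psi_{0,t}/w$ locally uniformly. These quotients are uniformly bounded by \eqref{eq:psi}. Using \eqref{eq:rep-tau} and tightness, we conclude that
\[
\int\psi\,u(t)\d x=\lim_{n\to\infty}\int\frac{\psi_{\tau_n,t}}w\d\nu_{\tau_n}=\int\psi_{0,t}\d\mu=\int\psi(x)\int p_t(x,y)\d\mu(y)\d x .
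\]
This proves \eqref{eq:rep} for every $t$ and a.e.\ $x$. Part (ii) now yields \eqref{eq:trace}, and \eqref{eq:trace} determines $\mu$ uniquely.
\end{proof}

\begin{thebibliography}{GQSV25}

\bibitem[Aro68]{Aro68}
D.~G. Aronson.
\newblock Non-negative solutions of linear parabolic equations.
\newblock {\em Ann. Scuola Norm. Sup. Pisa Cl. Sci. (3)}, 22:607--694, 1968.

\bibitem[Aro71]{Aro71}
D.~G. Aronson.
\newblock Addendum: ``Non-negative solutions of linear parabolic equations''.
\newblock {\em Ann. Scuola Norm. Sup. Pisa Cl. Sci. (3)}, 25:221--228, 1971.

\bibitem[AB24]{AuBa24}
P.~Auscher and K.~Baadi.
\newblock Fundamental solutions for parabolic equations and systems: universal existence, uniqueness, representation.
\newblock {\em arXiv:2412.18436}, 2024.

\bibitem[AN26]{AuNi26}
P.~Auscher and L.~Niebel.
\newblock Existence and upper bounds of fundamental solutions to kinetic equations with rough non-local diffusion.
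\newblock {\em arXiv:2610.06214}, 2026.

\bibitem[BCD11]{BCD11}
H.~Bahouri, J.-Y. Chemin, and R.~Danchin.
\newblock {\em Fourier analysis and nonlinear partial differential equations}.
\newblock Springer, Heidelberg, 2011.

\bibitem[BGK09]{BGK09}
M.~Barlow, A.~Grigor'yan, and T.~Kumagai.
\newblock Heat kernel upper bounds for jump processes and the first exit time.
\newblock {\em J. Reine Angew. Math.}, 626:135--157, 2009.

\bibitem[BPSV14]{BPSV14}
B.~Barrios, I.~Peral, F.~Soria, and E.~Valdinoci.
\newblock A Widder's type theorem for the heat equation with nonlocal diffusion.
\newblock {\em Arch. Ration. Mech. Anal.}, 213(2):629--650, 2014.

\bibitem[BSV17]{BSV17}
M.~Bonforte, Y.~Sire, and J.~L. V\'azquez.
\newblock Optimal existence and uniqueness theory for the fractional heat equation.
\newblock {\em Nonlinear Anal.}, 153:142--168, 2017.

\bibitem[CK03]{ChKu03}
Z.-Q. Chen and T.~Kumagai.
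\newblock Heat kernel estimates for stable-like processes on $d$-sets.
\newblock {\em Stochastic Process. Appl.}, 108(1):27--62, 2003.

\bibitem[FK13]{FeKa13}
M.~Felsinger and M.~Kassmann.
\newblock Local regularity for parabolic nonlocal operators.
\newblock {\em Comm. Partial Differential Equations}, 38(9):1539--1573, 2013.

\bibitem[GQSV25]{GQSV25}
I.~Gonz\'alvez, F.~Quir\'os, F.~Soria, and Z.~Vondra\v{c}ek.
\newblock On the nonlocal heat equation for certain L\'evy operators and the uniqueness of positive solutions.
\newblock {\em arXiv:2504.04246}, 2025.

\bibitem[KW23]{KaWe23}
M.~Kassmann and M.~Weidner.
\newblock Upper heat kernel estimates for nonlocal operators via Aronson's method.
\newblock {\em Calc. Var. Partial Differential Equations}, 62(2):Paper No. 68, 2023.

\bibitem[KW24]{KaWe24}
M.~Kassmann and M.~Weidner.
\newblock The parabolic Harnack inequality for nonlocal equations.
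\newblock {\em Duke Math. J.}, 173(17):3413--3451, 2024.

\bibitem[LW24]{LiWe24}
N.~Liao and M.~Weidner.
\newblock Time-insensitive nonlocal parabolic Harnack estimates.
\newblock {\em arXiv:2409.20097}, 2024.

\bibitem[LW25]{LiWe25}
N.~Liao and M.~Weidner.
\newblock Nonnegative solutions to nonlocal parabolic equations.
\newblock {\em arXiv:2505.08449}, 2025.

\bibitem[Lio61]{Lio61}
J.-L. Lions.
\newblock {\em \'Equations diff\'erentielles op\'erationnelles et probl\`emes aux limites}.
\newblock Springer, Berlin, 1961.

\bibitem[Nas58]{Nas58}
J.~Nash.
\newblock Continuity of solutions of parabolic and elliptic equations.
\newblock {\em Amer. J. Math.}, 80:931--954, 1958.

\bibitem[Str66]{Str66}
W.~A. Strauss.
\newblock On continuity of functions with values in various Banach spaces.
\newblock {\em Pacific J. Math.}, 19(3):543--551, 1966.

\bibitem[Wid44]{Wid44}
D.~V. Widder.
\newblock Positive temperatures on an infinite rod.
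\newblock {\em Trans. Amer. Math. Soc.}, 55:85--95, 1944.

\end{thebibliography}
\end{document}
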